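\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\ee}{\mathbf e}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\II}{\operatorname{II}}
\newcommand{\CT}{\operatorname{CT}}

\begin{document}

\title[Reflective lattices of prime level]{A short proof of the classification of reflective lattices of prime level}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
H.~Wang determined the even lattices of signature $(n,2)$ and prime level which carry a reflective modular form. We give a short proof of his theorem. After the usual reduction to vector-valued modular forms, it needs only theta series, eta products, and the valence and residue formulas for $\Gamma_0(p)$. As an application we recover all symmetric reflective modular forms on these lattices.
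\end{abstract}

\maketitle

\section{Introduction}

Consider an even lattice $M$ of signature $(n,2)$, $n\geq 3$, with dual $M^\vee$. Choose a component $\cD(M)$ of
\[
\{[Z]\in\PP(M\otimes\CC): (Z,Z)=0,\ (Z,\bar Z)<0\},
\]
and write $\Orth^+(M)$ for its stabilizer in $\Orth(M)$. By a \emph{modular form} of weight $k$ we mean a holomorphic function on the cone over $\cD(M)$ which is homogeneous of degree $-k$ and transforms by a character under a subgroup of finite index in $\Orth^+(M)$. It is \emph{symmetric} if this subgroup is all of $\Orth^+(M)$. A \emph{mirror} is a divisor $v^\perp\subset\cD(M)$, where $v\in M$ has positive norm and the reflection in $v$ preserves $M$. A non-constant modular form which vanishes only on mirrors is called \emph{reflective}, and so is a lattice which carries such a form.

These forms go back to Borcherds \cite{Bor98,Bor00} and Gritsenko--Nikulin \cite{GN98}; see \cite{Gri18} for a survey and \cite{Wan23,LW26} for general finiteness theorems. Classifications in singular weight were obtained in \cite{Sch06,Sch17,Dit19,DSW23}. For prime level, Wang \cite{Wan22} solved the problem for arbitrary weights and multiplicities.

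Suppose that $M$ has prime level $p$ and determinant $p^r$. The lattice $M^\vee(p)$ has the same modular forms and mirrors, and has determinant $p^{n+2-r}$. Leaving aside rescaled unimodular lattices, one may therefore take $1\leq r\leq 1+n/2$. The genus of $M$ is $\II_{n,2}(p^{\epsilon r})$, where $\epsilon=(-1)^{(n-2)/4}$ for $p=2$ and $\epsilon=(-1)^{(n-2+r(p-1))/4}$ for odd $p$. Wang's theorem can be stated as follows.

\begin{theorem}[{\cite[Theorem 1.1]{Wan22}}]\label{th:main}
Let $M$ have prime level $p$ and genus $\II_{n,2}(p^{\epsilon r})$, with $n\geq3$ and $1\leq r\leq 1+n/2$. Then $M$ is reflective if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $(n-2)(p+1)\leq 48$, and the genus is none of
\[
\II_{10,2}(5^{-3}),\quad \II_{10,2}(5^{-5}),\quad \II_{4,2}(19^{-1}),\quad \II_{4,2}(19^{+3}).
\]
\item[(ii)] The genus is $\II_{22,2}(2_{\II}^{-2})$ or $\II_{20,2}(3^{-1})$.
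\end{enumerate}
Each of these lattices carries a symmetric reflective modular form, given explicitly in \S\ref{sec:construction}.
\end{theorem}

Written out, these are the $55$ genera of \cite{Wan22}. In the table, an entry which specifies only $n$ stands for all $r$ with $1\leq r\leq 1+n/2$ and $r\equiv 1+n/2 \bmod 2$.
\[
\begin{array}{c|l|l|c}
p & n & \text{further pairs }(n,r) & \text{number}\\ \hline
2 & 6,10,14,18 & (22,2) & 15\\
3 & 4,6,8,10,12,14 & (20,1) & 19\\
5 & 6,10 & (6,1),\ (6,3),\ (10,1) & 8\\
7 & 4,6,8 & & 7\\
11 & 4,6 & & 4\\
23 & 4 & & 2
\end{array}
\]

The proof in \cite{Wan22} starts from the rank bounds of \cite{Wan21,Dit19,Sch17}, which leave nine families of candidates. These are examined by means of root systems, a lower bound for the weight of holomorphic theta blocks, and an Eisenstein series condition. The modular forms are obtained from known products by towers of quasi pull-backs and changes of lattice, and in one case by a computation in an obstruction space.

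We use none of those classification results, and no previously constructed product. Like \cite{Wan22}, we apply the theorems of Borcherds and Bruinier to pass to a vector-valued form $f$. We then distinguish only the cases $r\geq3$, $r=2$ and $r=1$. For $r\geq2$, one subtraction turns the zero component of $f$, or its derivative, into a form on $\Gamma_0(p)$ with at most simple poles, and the valence formula applies. For $r=1$ we pair $f$ with a theta series. Two eta products remove the four exceptions in (i). In the other direction, a single formula gives the forms on $50$ lattices, an eta quotient gives two more, and the last three come from a theta series divided by $\Delta$.

Several of these ideas are borrowed, and we reprove what we need. The use of the valence formula is due to Scheithauer \cite{Sch06,Sch17} and Dittmann \cite{Dit19}. The subtraction for $r\geq3$ is a special case of a construction of Driscoll-Spittler, Scheithauer and Wilhelm \cite[\S3]{DSW23}. Multiplication by $\Delta$ and differential operators were used to bound the rank in \cite{Ma17,Wan21}. Proposition \ref{prop:theta} is a form of Gritsenko's identity \cite[Proposition 2.6]{Gri18}, and its application to root systems in \S\ref{sec:r1} follows \cite{Wan22}. Lifts of eta products appear in \cite{Bor00,Sch06,Wan22}, and theta series divided by $\Delta$ are the inputs of quasi pull-backs of Borcherds' form of weight $12$ (see \cite{Ma18}). The steps we have not seen elsewhere are the treatment of $r=2$, the deformation of $E_8$ in Lemma \ref{lem:test}, the argument for $p=19$, and the use of $A_9\oplus E_7$ for $\II_{10,2}(5^{-1})$.

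Section \ref{sec:lemmas} contains the reduction to elliptic modular forms, and \S\ref{sec:theta} the pairing with theta series. The reflective forms are written down in \S\ref{sec:construction}, and the other lattices are excluded in \S\ref{sec:proof}. Section \ref{sec:application} describes all symmetric reflective forms.

\section{Notation and preliminary lemmas}\label{sec:lemmas}

From now on $M$ is as in the hypothesis of Theorem \ref{th:main}. We put
\[
Q(x)=\tfrac12(x,x),\qquad e(t)=e^{2\pi it},\qquad D=M^\vee/M,\qquad w=n/2-1 .
\]
Thus $r\leq w+2$, and the inequality in (i) reads $w(p+1)\leq24$.

The pair $(D,pQ)$ is a nondegenerate quadratic space over $\FF_p$ of dimension $r$, where $r$ is even if $p=2$. There are two such spaces, and their Gauss sums are opposite. Comparing the classical values of these sums with Milgram's formula $\sum_{\gamma\in D}e(Q(\gamma))=p^{r/2}e(w/4)$ gives the following.
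\begin{enumerate}
\item[(D1)] $w$ is a positive integer. It is odd if and only if $p\equiv3\bmod4$ and $r$ is odd.
\item[(D2)] $D$ is determined by $p$, $r$ and the signature $2w \bmod 8$.
\item[(D3)] If $r=1$, then $Q$ takes the value $1/p$ on $D$ if and only if $w\equiv0,1\bmod4$.
\end{enumerate}
We need three standard facts on even lattices; see \cite[Corollaries 1.10.2 and 1.13.5]{Nik79} and \cite[Chapter 15, Theorem 19]{CS99}. Here $U$ is the hyperbolic plane and $\ell$ is the minimal number of generators of the discriminant group.
\begin{enumerate}
\item[(L1)] A signature and a discriminant form satisfying Milgram's formula belong to an even lattice whenever the rank exceeds $\ell$.
\item[(L2)] An indefinite even lattice of rank at least $\ell+3$ splits off $U$.
\item[(L3)] An indefinite even lattice of rank at least $5$ whose discriminant group has squarefree exponent is determined by its signature and discriminant form.
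\end{enumerate}
By (D1) and (L1), conditions (i) and (ii) describe exactly the genera in the table above.

For an even lattice $L$ of level $p$ set
\[
R_1(L)=\{x\in L: Q(x)=1\},\qquad R_p(L)=\{x\in L^\vee: Q(x)=1/p\}.
\]
The reflection in a primitive $v\in M$ with $Q(v)=d>0$ preserves $M$ exactly when $v/d\in M^\vee$. In that case $Q(v/d)=1/d$ forces $d\mid p$. So the mirrors are the $x^\perp$ with $x\in R_1(M)\cup R_p(M)$. Let $H_1$ and $H_p$ be the sums of the mirrors of the two kinds, each counted once.

\begin{lemma}\label{lem:orbits}
We have $M\cong U\oplus U(s)\oplus L$ with $s\in\{1,p\}$ and $L$ positive definite. Each of $R_1(M)$ and $R_p(M)$ is empty or a single $\Orth^+(M)$-orbit.
\end{lemma}

\begin{proof}
By (L2), $M=U\oplus M_1$ with $M_1$ of rank $2w+2$. If $r\leq2$, then $w\geq r$ by (D1), so $M_1$ splits off $U$. If $r\geq3$, then (L2) applies to $M_1^\vee(p)$, which has $\ell=2w+2-r$, so $M_1$ splits off $U(p)$.

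Let $N$ be $M$ or $M^\vee(p)$. Take $v\in R_1(N)$, with orthogonal complement $N_v$ in $N$. As $N$ has level $p$, we have $v/2\notin N^\vee$. Hence $N$ is generated by $\ZZ v\oplus N_v$ and a vector $v/2+u$, where $u\in A=N_v^\vee/N_v$ has order $2$ and $Q(u)=-1/4$. It follows that
\begin{equation}\label{eq:complement}
A\cong\langle u\rangle\oplus N^\vee/N .
\end{equation}
In the $2$-part of $A$, the class $u$ is characterized by $(u,y)=(y,y)$ for all $y$. Given another $v'\in R_1(N)$, there is an isometry $N_v\to N_{v'}$ by (L3). It respects the class $u$, so it extends to an isometry of $N$ sending $v$ to $v'$. Thus $\Orth(M)$ is transitive on $R_1(M)$ and on $R_p(M)=R_1(M^\vee(p))$.

The reflection in a vector of $U$ with $Q=-1$ lies outside $\Orth^+(M)$. It fixes a vector of $R_1(M)$ in $U$. It also fixes $M_1^\vee=U(s)^\vee\oplus L^\vee$, which meets $R_p(M)$ unless that set is empty. So $\Orth^+(M)$ has the same orbits.
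\end{proof}

The Weil representation $\rho$ of $\SL_2(\ZZ)$ on $\CC[D]$ is the unitary representation given by
\[
\rho(T)\ee_\gamma=e(-Q(\gamma))\ee_\gamma,\qquad
\rho(S)\ee_\gamma=i^wp^{-r/2}\sum_{\delta\in D}e((\gamma,\delta))\ee_\delta .
\]
Let $\chi$ be the Legendre symbol modulo $p$ if $r$ is odd, and the trivial character otherwise. Then (see \cite[\S4]{Sch09})
\begin{equation}\label{eq:Gamma0}
\rho\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\ee_\gamma=\chi(d)\ee_{d\gamma}\qquad\text{if } p\mid c \text{ and } Q(\gamma)=0 .
\end{equation}
Elliptic modular forms may have poles at the cusps unless they are called holomorphic. An \emph{input} is a form $f=\sum_\gamma f_\gamma\ee_\gamma$ of weight $-w$ for $\rho$. We write $f_\gamma=\sum_\nu c(\nu,\gamma)q^\nu$, and note that $f_\gamma=f_{-\gamma}$. Let $Z(\nu,\gamma)$ be the sum of the $x^\perp$ over all $x\in\gamma+M$ with $Q(x)=\nu>0$. We rely on two general theorems.
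\begin{itemize}
\item \emph{Borcherds} \cite[Theorem 13.3]{Bor98}, in the form of \cite[Theorem 1.1]{Bru14}. An input with integral principal part has a Borcherds product. This is a meromorphic modular form for the kernel of $\Orth^+(M)\to\Orth(D)$, with multiplier of finite order, weight $k=c(0,0)/2$ and divisor $\frac12\sum_{\nu>0,\gamma}c(-\nu,\gamma)Z(\nu,\gamma)$.
\item \emph{Bruinier} \cite[Theorem 1.2]{Bru14}. If $M$ splits off $U\oplus U(s)$, then every modular form for this kernel whose divisor is a linear combination of the $Z(\nu,\gamma)$ is a constant multiple of a Borcherds product.
\end{itemize}
Recall also that, since $n\geq3$, the character of a modular form has finite order, a non-constant form has positive weight, and a form is determined up to a constant by its divisor.

We call an input \emph{reflective} if its principal part is nonzero and equal to
\begin{equation}\label{eq:principal}
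c_1q^{-1}\ee_0+c_p\sum_{Q(\gamma)=1/p}q^{-1/p}\ee_\gamma
\end{equation}
with rational $c_1,c_p\geq0$.

\begin{lemma}\label{lem:input}
If $M$ has a reflective input, then it has a symmetric reflective modular form. Conversely, every symmetric reflective form is, up to a constant, the product of a reflective input, and every reflective $M$ has a reflective input with $k>0$.
\end{lemma}

\begin{proof}
Scale a reflective input so that $c_1,c_p,k$ are integers. Its product has divisor $c_1H_1+c_pH_p$. This divisor is $\Orth^+(M)$-invariant, so the product is symmetric.

If $M$ has a reflective form, the product of its finitely many translates under $\Orth^+(M)$, taken up to constants, is symmetric and reflective. By Lemma \ref{lem:orbits}, any such form has divisor $c_1H_1+c_pH_p$, and Bruinier's theorem applies to it. Since $M$ splits off $U$, each pair $(\nu,\gamma)$ with $0<\nu\equiv Q(\gamma)\bmod 1$ is represented by a primitive $x\in M^\vee$. The multiplicity of $x^\perp$ is $\sum_{j\geq1}c(-j^2\nu,j\gamma)$. By downward induction on $\nu$, the divisor determines the principal part, which must therefore be \eqref{eq:principal}.
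\end{proof}

For a scalar form $h$ of weight $\kappa$ put
\[
h^*(\tau)=(\tau/i)^{-\kappa}h(-1/\tau)=i^\kappa\,(h|_\kappa S)(\tau).
\]
This operation is multiplicative. If $h$ is a form on $\Gamma_0(p)$, then $h^*$ is a series in $q^{1/p}$, the local parameter at the cusp $0$. Every input satisfies
\begin{equation}\label{eq:star}
f_\gamma^*=p^{-r/2}\sum_{\delta\in D}e((\gamma,\delta))f_\delta ,
\end{equation}
and $f_0$ is a form on $\Gamma_0(p)$ with character $\chi$ by \eqref{eq:Gamma0}. We write $\CT$ for the constant term.

\begin{lemma}\label{lem:valence}
Let $h\neq0$ be a form of weight $\kappa$ on $\Gamma_0(p)$ whose character is trivial or $\chi$.
\begin{enumerate}
\item If $h=O(q^{-\nu})$ and $h^*=O(q^{-1/p})$, then $-\kappa(p+1)\leq12(\nu+1)$.
\item If $\kappa=2$ and the character is trivial, then $\CT(h)=p\CT(h^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the valence formula the divisor of $h$ has degree $\kappa(p+1)/12$, which gives (1). Part (2) is the residue theorem for $h\,d\tau$ on $X_0(p)$.
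\end{proof}

\begin{lemma}\label{lem:lift}
Let $h=\alpha q^{-1}+O(1)$ be a form of weight $-w$ and character $\chi$ on $\Gamma_0(p)$ with $h^*=\beta q^{-1/p}+O(1)$. Then there is an input with principal part \eqref{eq:principal}, where
\[
c_1=\alpha,\qquad c_p=p^{1-r/2}\beta,\qquad 2k=\CT(h)+p^{1-r/2}\CT(h^*).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Gamma0}, the sum $f=\sum_A(h|_{-w}A)\rho(A)^{-1}\ee_0$ over $A\in\Gamma_0(p)\backslash\SL_2(\ZZ)$ is well defined and is an input. With the representatives $1$ and $ST^j$ it becomes
\[
f=h\,\ee_0+p^{-r/2}\sum_{\gamma\in D}\ \sum_{j\bmod p}e(jQ(\gamma))\,h^*(\tau+j)\,\ee_\gamma .
\]
The inner sum is $p$ times the part of $h^*$ with exponents in $-Q(\gamma)+\ZZ$.
\end{proof}

Finally, we recall two classical constructions. The Serre derivative $\vartheta=q\frac{d}{dq}-\frac{\kappa}{12}E_2$ raises the weight from $\kappa$ to $\kappa+2$ and commutes with the action of $\SL_2(\ZZ)$. If $a+b=2\kappa$ is even and $24$ divides $a+pb$ and $pa+b$, then $\eta(\tau)^a\eta(p\tau)^b$ is a form of weight $\kappa$ on $\Gamma_0(p)$ with character $\bigl(\frac{(-1)^\kappa p^b}{\cdot}\bigr)$ (see \cite[Theorem 1.64]{Ono04}), and
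\begin{equation}\label{eq:eta}
\bigl(\eta(\tau)^a\eta(p\tau)^b\bigr)^*=p^{-b/2}\eta(\tau)^a\eta(\tau/p)^b .
\end{equation}

\section{The theta series approach}\label{sec:theta}

This section is needed only for $r=1$, which we assume. Then $p$ is odd. By (D2), every even positive definite lattice of rank $2w$ and determinant $p$ has discriminant form $D$.

\begin{proposition}\label{prop:theta}
Let $L$ be such a lattice and let $f$ be a reflective input with $c_1=1$. Define $C$ by
\begin{equation}\label{eq:C}
24C=2k-24+|R_1(L)|+c_p|R_p(L)| .
\end{equation}
Then for all $z\in L\otimes\RR$ we have
\begin{equation}\label{eq:design}
\sum_{x\in R_1(L)}(x,z)^2+c_p\sum_{x\in R_p(L)}(x,z)^2=2C\,(z,z).
\end{equation}
If $p\geq5$ or $R_p(L)=\emptyset$, then $R_1(L)\perp R_p(L)$, and every irreducible component of the root system $R_1(L)$ has Coxeter number $C$.
\end{proposition}

\begin{proof}
For $\gamma\in D$ let
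\[
g_\gamma=\sum_{x\in\gamma+L}\Bigl((x,z)^2-\frac{(z,z)}{12}E_2\Bigr)q^{Q(x)} .
\]
This is the theta series of $\gamma+L$ with harmonic polynomial $(x,z)^2-(z,z)Q(x)/w$, plus $(z,z)/w$ times the Serre derivative of the ordinary theta series. So $(g_\gamma)$ has weight $w+2$ for the dual of $\rho$, and $\sum_\gamma f_\gamma g_\gamma$ has weight $2$ on $\SL_2(\ZZ)$. Its constant term vanishes, and this is \eqref{eq:design}.

For $x\in R_1(L)$ and $y\in R_p(L)$, the integer $(x,y)^2$ is at most $4/p$, so it is zero if $p\geq5$. Now let $z$ be a root. The left side of \eqref{eq:design} is then four times the Coxeter number of the component of $z$, and the right side is $4C$.
\end{proof}

\begin{lemma}\label{lem:test}
Write $w=w_0+4j$ with $1\leq w_0\leq4$. There is an even positive definite lattice $L_0$ of rank $2w_0$ and determinant $p$ with $R_1(L_0)\neq\emptyset$. If $w_0\geq2$ and $p>5$, it can be chosen with $R_p(L_0)=\emptyset$.
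\end{lemma}

\begin{proof}
If $w_0=1$, then $p\equiv3\bmod4$, and we take the quadratic form $x^2+xy+\frac{p+1}4y^2$.

Let $w_0=2$ or $3$. By (L1) there is a lattice $N$ of signature $(2w_0+2,2)$ with discriminant form $D$, and by (L2) there is some $v\in R_1(N)$. The discriminant group of $N_v$ is cyclic by \eqref{eq:complement}, so $N_v$ splits off $U\oplus U$. Let $L_0$ be the complement of this $U\oplus U$ in $N$. It contains $v$, and $R_p(L_0)=\emptyset$ by (D3).

Let $w_0=4$, so that $p\equiv1\bmod4$. Write $(p-3)/2=a_1^2+\dots+a_4^2$. In the usual coordinates, $v=(1,a_1,a_2,a_3,a_4,0,0,0)$ is a primitive vector of $E_8$ with $(v,v)=(p-1)/2$. Let $L_0$ be the group $E_8$ with the quadratic form $Q(x)+(x,v)^2$. Its determinant is $1+2(v,v)=p$, and $(0,\dots,0,1,1)\in R_1(L_0)$. Inverting the Gram matrix identifies $L_0^\vee$ with the group $E_8$ under the form
\[
Q(y)-(y,v)^2/p\ \geq\ Q(y)/p,
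\]
where the inequality is Cauchy--Schwarz. The value $1/p$ can thus occur only at a root of $E_8$ proportional to $v$. For $p>5$ there is no such root.
\end{proof}

\section{The construction of the modular forms}\label{sec:construction}

\begin{theorem}\label{th:construction}
Every lattice satisfying \textup{(i)} or \textup{(ii)} has a reflective input with $c_1=1$ and $c_p,k\in\ZZ$. Its Borcherds product is a symmetric reflective modular form.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:input} it is enough to give the input. For the six primes in question, $m=24/(p+1)$ is an integer. Put
\[
\Delta_p=\eta(\tau)^m\eta(p\tau)^m=q+O(q^2).
\]
This form has weight $m$, has no zeros in the upper half-plane, and satisfies $\Delta_p^*(\tau)=p^{-m/2}\Delta_p(\tau/p)$.

(I) \emph{The $50$ lattices with $w\leq m$ and $r\equiv w\bmod2$.} For $p=3,7,11,23$ let $\theta$ be the theta series of $x^2+xy+\frac{p+1}4y^2$. It has weight $1$, its character is the Legendre symbol, and $\theta^*(\tau)=p^{-1/2}\theta(\tau/p)$. For $p=2,5$ the number $m-w$ is even, and we let the symbol $\theta^2$ denote the weight $2$ form $(pE_2(p\tau)-E_2(\tau))/(p-1)$. It satisfies $(\theta^2)^*(\tau)=p^{-1}\theta^2(\tau/p)$. In all cases
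\[
h=\theta^{m-w}/\Delta_p=q^{-1}+O(1)
\]
has weight $-w$ and character $\chi$, and $h^*(\tau)=p^{w/2}h(\tau/p)$. Lemma \ref{lem:lift} gives an input with
\[
c_1=1,\qquad c_p=p^{(w+2-r)/2},\qquad k=\tfrac12(1+c_p)\CT(h).
\]
The weight $k$ is an integer because $c_p$ is odd for odd $p$, and $\CT(h)$ is even for $p=2$.

(II) \emph{The lattices with $p=5$, $w=2$ and $r=1,3$.} Take $h=\eta(\tau)/\eta(5\tau)^5=q^{-1}-1+O(q)$. By \eqref{eq:eta}, $h^*=5^{5/2}+O(q^{1/5})$. Lemma \ref{lem:lift} gives $c_1=1$ and $c_5=0$, with $k=62$ and $k=12$ respectively.

(III) \emph{The lattices with $(p,w,r)=(2,10,2)$, $(3,9,1)$, $(5,4,1)$.} Let $K$ be, respectively, $D_4$, $E_6$, and the even overlattice of index $2$ of $A_9\oplus E_7$. The last is obtained by gluing the two classes of order $2$, whose minimal norms are $5/2$ and $3/2$. In each case $K$ has level $p$, determinant $p^r$ and rank $24-2w$, so its discriminant form is $(D,-Q)$ by (D2). Therefore
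\[
f=\Delta^{-1}\sum_{x\in K^\vee}q^{Q(x)}\ee_{x+K}
\]
is an input. We claim that $1-1/p$ is the only value of $Q$ on $K^\vee$ strictly between $0$ and $1$. This is clear for $D_4$ and $E_6$. In the third case the values lie in $\{0,\pm1/5\}+\ZZ$ by (D3), and $Q\geq9/20$ on the nonzero vectors of $A_9^\vee\oplus E_7^\vee$, which proves the claim. Each class with $Q\equiv-1/p$ contains $8$, $27$ and $\binom{10}{2}=45$ vectors with $Q=1-1/p$, respectively. So $f$ is reflective with $c_1=1$ and $c_p=8,27,45$. The weight $k=12+\frac12|R_1(K)|$ equals $24,48,120$.
\end{proof}

\section{The proof of Theorem \ref{th:main}}\label{sec:proof}

It remains to show that a reflective $M$ satisfies (i) or (ii). Let $f$ be a reflective input with $k>0$.

If $c_1=0$, then $f_0=O(1)$, and by \eqref{eq:star} the series $f_0^*$ begins with a nonzero multiple of $q^{-1/p}$. Lemma \ref{lem:valence}(1) gives
\begin{equation}\label{eq:c1zero}
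w(p+1)\leq12,
\end{equation}
and (i) holds. So we may scale $f$ to have $c_1=1$. Then
\begin{equation}\label{eq:f0}
f_0=q^{-1}+O(1),\qquad f_0^*=p^{-r/2}q^{-1}+O(q^{-1/p}).
\end{equation}
The holomorphic form $\Delta f_0$ has different constant terms at the two cusps. Its weight is therefore positive, that is, $w\leq11$.

In the next three subsections we show that $w(p+1)\leq24$ or (ii) holds. In the fourth we remove the exceptions in (i).

\subsection{The case $r\geq3$}\label{sec:r3}
A quadratic space of dimension at least $3$ over $\FF_p$ contains a nonzero isotropic vector $\gamma$. By \eqref{eq:Gamma0},
\[
h=f_0-\frac1{p-1}\sum_{j=1}^{p-1}f_{j\gamma}=q^{-1}+O(1)
\]
is a form on $\Gamma_0(p)$ with character $\chi$. When $h^*$ is computed from \eqref{eq:star}, the component $f_0$ cancels. Hence $h^*=O(q^{-1/p})$, and Lemma \ref{lem:valence}(1) gives $w(p+1)\leq24$.

\subsection{The case $r=2$}
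Here $w$ is even and $\chi$ is trivial. By \eqref{eq:f0}, the form $g=f_0$ satisfies
\begin{equation}\label{eq:g}
g=q^{-1}+O(1),\qquad g|S=\lambda q^{-1}+O(q^{-1/p}),\qquad \lambda=\pm1/p .
\end{equation}
If $w\leq8$, put $h=g-\lambda E_{12-w}/\Delta$, where $E_{12-w}=1+O(q)$ is the Eisenstein series of level one. Then $h=(1-\lambda)q^{-1}+O(1)$ is nonzero and $h^*=O(q^{-1/p})$, so $w(p+1)\leq24$.

If $w=10$, then $g=-6\vartheta f_0$ has weight $-8$ and again satisfies \eqref{eq:g}. The same argument gives $8(p+1)\leq24$. So $p=2$, and (ii) holds.

\subsection{The case $r=1$}\label{sec:r1}
If $p=3$ and $w\equiv1\bmod4$, then $w\in\{1,5,9\}$ and there is nothing to prove. Otherwise (D3) shows that the last assertion of Proposition \ref{prop:theta} is available. We apply it to $L=L_0\oplus E_8^{\oplus j}$, with $L_0$ and $j$ from Lemma \ref{lem:test}.

The root system $R_1(L_0)$ is nonempty and has rank at most $8$. It is not $E_8$, since $\det L_0=p$. So its components have Coxeter number less than $30$, which is that of $E_8$. This forces $j=0$. Thus $w\leq4$, $L=L_0$ and $C>0$.

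Let $w\geq2$ and suppose that $p>7$. Then $R_p(L)=\emptyset$, so by \eqref{eq:design} the roots generate a sublattice of finite index in $L$. Its determinant is divisible by $p$. But irreducible root lattices of rank at most $8$ have determinant at most $9$. Hence $p\leq7$. By (D1), $(p,w)$ is one of $(3,3)$, $(5,2)$, $(5,4)$, $(7,3)$, and $w(p+1)\leq24$.

Let $w=1$, so that $p\geq7$. Then $R_1(L)$ is of type $A_1$ and $C=2$. The set $R_p(L)$ is orthogonal to $R_1(L)$ and is nonempty by \eqref{eq:design}, so it is a pair $\pm y$. Taking $z=y$ gives $c_p=p$, and \eqref{eq:C} becomes
\[
k=35-p .
\]
Since $k>0$ and $p\equiv3\bmod4$, either $p\leq23$ or $p=31$. For $p=31$ apply Proposition \ref{prop:theta} to the lattice with form $2x^2+xy+4y^2$ instead. This form has minimum $2$ and its dual has minimum $2/31$, so $R_1$ and $R_p$ are empty. Then $C=0$ and $k=12$, contradicting $k=4$. Hence $p+1\leq24$.

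\subsection{The four exceptions}
Let $p=5$, $w=4$ and $r\geq3$, and take $h$ from \S\ref{sec:r3}. Then $h\Delta_5=1+O(q)$ is a holomorphic form of weight $0$ and character $\chi$. It is constant, so $\chi$ is trivial and $r$ is even.

Let $p=19$ and $w=1$, so that $r$ is odd. The form $g=\eta(\tau)^5\eta(19\tau)=q+O(q^2)$ has weight $3$ and character $\chi$. Put $t=q^{1/19}$. By \eqref{eq:f0}, \eqref{eq:eta} and Euler's pentagonal number theorem,
\begin{align*}
f_0^*&=19^{-r/2}\,t^{-19}+O(t^{-1}),\\
g^*&=19^{-1/2}\,t^4\bigl(1-t-t^2+t^5+t^7-t^{12}-t^{15}+O(t^{19})\bigr).
\end{align*}
Lemma \ref{lem:valence}(2), applied to $f_0g$, gives $1=-19^{(1-r)/2}$, which is absurd. This proves Theorem \ref{th:main}. \qed

\section{An application}\label{sec:application}

The same tools determine all symmetric reflective forms; compare \cite[\S4]{Wan22}.

\begin{proposition}
Let $M$ be reflective. Suppose that $w(p+1)\leq12$, and that either $p\leq3$, or $p=5$ and $r$ is odd. Then $c_1H_1+c_pH_p$ is the divisor of a Borcherds product for all integers $c_1,c_p\geq0$. In every other case, each symmetric reflective form on $M$ is a constant times a power of the form in Theorem \ref{th:construction}.
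\end{proposition}

\begin{proof}
For the first assertion we show that $\alpha$ and $\beta$ in Lemma \ref{lem:lift} can be prescribed. If $p\leq3$, then $m-w\geq3$. So there is an Eisenstein series of weight $m-w$ and character $\chi$ with any given values at the two cusps, and we divide it by $\Delta_p$. If $p=5$, we combine $\eta(\tau)/\eta(5\tau)^5$ and $\eta(5\tau)/\eta(\tau)^5$.

For the second assertion, take the input of a symmetric reflective form and subtract $c_1$ times the input of Theorem \ref{th:construction}. Suppose that the difference is nonzero. Its weight is negative, so it has a pole. Up to sign it is then a reflective input $f$ with $c_1=0$. By \eqref{eq:c1zero}, the cases left are $(p,w)=(5,2)$ with $r$ even, $(7,1)$ and $(11,1)$. The form $f_0\Delta_p$, or its square if $p=11$, is holomorphic of weight $2$ with trivial character. It vanishes at $\infty$ but not at $0$, contrary to Lemma \ref{lem:valence}(2).
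\end{proof}

\end{document}
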